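\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{intro}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathbb D}
\newcommand{\X}{\mathcal X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cos}{Cos}

\begin{document}
\title[Cosine transforms and $p$-frame energies]
{Cosine transforms and discreteness of minimizers of the $p$-frame energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $p$-frame energy of a probability measure $\mu$ on a real, complex or quaternionic projective space is $\iint|\ip xy|^p\,d\mu\,d\mu$, the quadratic form of the cosine transform. Bilyk, Glazyrin, Matzke, Park and Vlasiuk conjectured that all its minimizers have finite support unless $p$ is an even integer. We prove this in every dimension for all $p$ outside an explicit discrete set of rational numbers, and on $S^2$ for all non-integral $p$. For every $p>0$ we prove that a finitely supported minimizer exists. The general results hold on all Grassmannian manifolds. They rest on a determination of the exponents $\nu$ for which $|x\cdot y|^\nu$ is positive definite on some infinite set of lines in $\R^N$. Bernstein--Sato type formulas for the cosine function restrict the support at the remaining non-even exponents.
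\end{abstract}

\maketitle

\section{Introduction}

This paper treats, for the cosine transforms studied in \cite{Z}, a problem of energy minimization posed in \cite{B1,B2}. Let $\K=\R,\C,\mathbb H$, and let $\X=G_{n,r}(\K)$, $2\le 2r\le n$, be the Grassmannian of $r$-dimensional subspaces of $\K^n$. We write $\Cos(\xi,\eta)\in[0,1]$ for the product of the cosines of the principal angles between $\xi$ and $\eta$. For $p>0$ put
\begin{equation}
I_p(\mu)=\int_\X\int_\X\Cos(\xi,\eta)^p\,d\mu(\xi)\,d\mu(\eta).
\end{equation}
A \emph{minimizer} is a probability measure on $\X$ with the least value of $I_p$. Minimizers exist by compactness. For $r=1$ the kernel is $|\ip xy|^p$, where $x,y$ are unit vectors spanning the two lines, and $I_p$ is called the $p$-frame energy.

If $p$ is an even integer, the invariant measure is a minimizer. Bilyk, Glazyrin, Matzke, Park and Vlasiuk \cite{B1,B2} conjectured that for $r=1$ and every other $p>0$, all minimizers have finite support. This is elementary for $p<2$; see \cite{EO}. For $p>2$ it is proved in \cite{B2} in cases where linear programming identifies the minimizer, such as tight designs and the $600$-cell. The general result, proved in \cite{B1} for real spheres, is that the support of a minimizer has empty interior. To our knowledge even the existence of one finitely supported minimizer was open for general $n$ and $p$.

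To state our results, let $N$ be the rank of the kernel $\Cos^2$, which is finite by Lemma \ref{embed}. For $r=1$ it is $n^2$ over $\C$ and $n(2n-1)$ over $\mathbb H$. Define
\begin{equation}\label{exc}
\mathcal E=
\begin{cases}
\{p>0:\ jp\in\Z\text{ for some integer }1\le j<\binom nr\},&\K=\R,\\
\{p>0:\ jp\in2\Z\text{ for some integer }1\le j<N\},&\K=\C,\mathbb H.
\end{cases}
\end{equation}
This set consists of rational numbers, and has finitely many points in each bounded interval. Our main result (Theorems \ref{finite} and \ref{thin}) is the following.

\begin{intro}
Let $\X=G_{n,r}(\K)$.
\begin{enumerate}
\item If $p\notin\mathcal E$, in particular if $p$ is irrational, then every minimizer of $I_p$ has finite support. The number of its atoms is bounded in terms of $\X$ and $p$.
\item For every $p>0$ there is a finitely supported minimizer, and every minimizer is an average of finitely supported minimizers.
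\item For every $p\notin2\Z$ the support of each minimizer lies in a proper real algebraic subset of $\X$.
\end{enumerate}
\end{intro}

On real projective spaces some of the exponents in $\mathcal E$ can also be handled (Section 5).

\begin{intro}
Let $\K=\R$ and $r=1$. Every minimizer of $I_p$ has finite support if $p=3$, or if $n=3$ and $p$ is not an integer.
\end{intro}

Thus the existence question is settled completely, and the conjecture is settled outside a discrete set of exponents. For the remaining non-even $p\in\mathcal E$ we do not prove that \emph{every} minimizer is finite. On the sphere $S^2$ the cases left open are $p=5,7,9,\dots$.

Zhang \cite{Z} proved a Bernstein--Sato formula for $\Cos^\delta$ and derived from it the spectral symbol of the cosine transform. The symbol shows that $\Cos^{2\nu}$ is positive definite on all of $\X$ only when $\nu$ is an integer, and that it then has finite rank. Now the kernel is always positive definite on the support of a minimizer. We prove an analogue of these two conclusions for an arbitrary subset, where no spectral decomposition is available. It reads as follows (Theorem \ref{pd}).

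\begin{intro}
Let $\nu>0$, and let $S$ be a set of pairwise non-parallel unit vectors in $\R^N$ on which $|x\cdot y|^\nu$ is positive definite. Then the kernel has finite rank on $S$. If none of $\nu,2\nu,\dots,(N-1)\nu$ is an integer, then $S$ has at most $M(N,\nu)<\infty$ elements.
\end{intro}

The arithmetic condition is necessary; see Remark \ref{sharp}. For the proof we view the cosine kernel as the restriction of a holomorphic kernel to a real form; a similar restriction appears in \cite[Section 6.2]{Z} for integral weights. Positivity lets us continue the kernel, by steps of fixed length, until we reach a zero of the complexified cosine. There a first order differential equation forces the integrality. Zhang's higher rank formula gives Theorem 1 (3).

We add some remarks on earlier work. Positivity on the support of a minimizer goes back to Bj\"orck \cite{Bj}. It is a main tool in \cite{B1}, where the rank one Bernstein--Sato operators are also used. The continuation of Hermitian kernels and of their positivity is an idea of Calabi \cite{Ca}. Extension along analytic sets defined by such kernel identities appears in Mok \cite{Mo}, and a related rationality theorem for Einstein submanifolds of projective space is due to Hulin \cite{Hu}. For $N=2$ and positive inner products, Theorem 3 is contained in known results on fractional Hadamard powers of matrices \cite{FH,Ja}.

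\section{The cosine kernel on $G_{n,r}$ and the support of a minimizer}

A kernel is called \emph{positive definite} on a set if all its finite matrices there are positive semidefinite. Equivalently, it is the Gram kernel of a map $\Phi$ into a Hilbert space. Its \emph{rank} is the dimension of the span of the values of $\Phi$.

\subsection{The Bernstein--Sato formula and the spectral symbol}

We identify $\xi\in\X$ with the orthogonal projection $P_\xi$, so that $\X$ is a compact connected real algebraic manifold. Put $a=\dim_\R\K$ and
$$
\rho_j=a-1+\tfrac a2(n-2r)+a(r-j),\qquad \rho_1\ge\dots\ge\rho_r\ge0 .
$$
The following is \cite[Theorems 4.1 and 4.3]{Z} for the root multiplicities of $\X$. The operator $\mathcal M_\delta$ is given there as a Weyl group invariant polynomial in Cherednik operators. By the Harish-Chandra isomorphism it is the radial part of an invariant differential operator on $\X$, which we denote by the same letter.

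\begin{prop}\label{BS}
\begin{enumerate}
\item For $\delta\in\R$ we have, wherever $\Cos(\cdot,\eta)>0$,
$$
\mathcal M_\delta\Cos(\cdot,\eta)^\delta=\beta(\delta)\Cos(\cdot,\eta)^{\delta-2},
\qquad \mathcal M_\delta1=\gamma(\delta),
$$
where
\begin{align*}
\beta(\delta)&=\prod_{j=1}^r\big(\delta+a(j-1)\big)\big(\delta+a-2+a(r-j)\big),\\
\gamma(\delta)&=\prod_{j=1}^r\big((\delta+\rho_1)^2-\rho_j^2\big).
\end{align*}
\item On the irreducible subspace of $L^2(\X)$ with highest weight given by even integers $m_1\ge\dots\ge m_r\ge0$, the operator with kernel $\Cos^{2\nu}$ acts by a positive multiple of
$$
\prod_{j=1}^r\Big(\nu+1+\frac a2(j-1)-\frac{m_j}2\Big)_{m_j/2},
$$
where $(t)_k=t(t+1)\cdots(t+k-1)$.
\end{enumerate}
\end{prop}

Part (1) is stated in \cite{Z} for $\delta\ge0$, and extends to all $\delta$ by analyticity.

\begin{lemm}\label{embed}
The kernel $\Cos^2$ is positive definite of finite rank $N$. There is a polynomial map $\sigma:\X\to S^{N-1}$ with
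$\Cos(\xi,\eta)^2=\sigma(\xi)\cdot\sigma(\eta)$, and distinct points have non-parallel images.
\end{lemm}

\begin{proof}
For $\K=\R,\C$ we have $\Cos(\xi,\eta)=|\ip xy|$, where $x,y\in\Lambda^r\K^n$ are unit Pl\"ucker vectors. So we may take $\sigma(\xi)=\Lambda^rP_\xi$ with the trace inner product.

For $\K=\mathbb H$ we use Proposition \ref{BS} (2) with $\nu=1$. The eigenvalue vanishes if $m_1\ge4$ and is positive otherwise. Hence $\Cos^2$ is a positive combination of the reproducing kernels of finitely many finite dimensional spaces of polynomials, which gives $\sigma$.

The last assertion holds because $0\le\Cos(\xi,\eta)<1$ for $\xi\ne\eta$.
\end{proof}

\subsection{Positive definiteness on the support}

The next lemma is known \cite{Bj,B1}. We include the short proof.

\begin{lemm}\label{EL}
Let $\mu$ be a minimizer with support $S$. Put $E=I_p(\mu)>0$ and $F(\xi)=\int\Cos(\xi,\eta)^p\,d\mu(\eta)$. Then $F\ge E$ on $\X$, $F=E$ on $S$, and $\Cos^p$ is positive definite on $S$.
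\end{lemm}

\begin{proof}
Differentiating $I_p((1-t)\mu+t\delta_\xi)$ at $t=0$ gives $F(\xi)\ge E$. Since $F$ is continuous and $\int F\,d\mu=E$, equality holds on $S$.

Let $h$ be a bounded real Borel function with $\int h\,d\mu=0$. For small $t$ the probability measure $(1+th)\mu$ has energy $E+t^2I_p(h\mu)$, so $I_p(h\mu)\ge0$. It follows that $I_p((h+c)\mu)=I_p(h\mu)+c^2E\ge0$ for every constant $c$. Each finitely supported signed measure on $S$ is a weak limit of measures $(h+c)\mu$ of bounded total variation, and the claim follows.
\end{proof}

\section{Positive definite sets for powers of the cosine}

In this section $N\ge2$ is any integer. We shall prove the following.

\begin{theo}\label{pd}
Let $\nu>0$, and let $S\subset S^{N-1}$ be a set of pairwise non-parallel vectors on which $|x\cdot y|^\nu$ is positive definite.
\begin{enumerate}
\item If $j\nu\notin\Z$ for $j=1,\dots,N-1$, then $\#S\le M(N,\nu)$, a finite constant independent of $S$.
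\item For every $\nu>0$ the kernel has finite rank on $S$.
\end{enumerate}
\end{theo}

\subsection{Holomorphic extension}

Let $\ip uv$ be the Hermitian product on $\C^d$, linear in $u$. Put
$$
K(u,v)=(1+\ip uv)^\nu,\qquad \operatorname{Re}\ip uv>-1,
$$
with the principal branch. Since $\operatorname{Re}\ip uv\ge-\frac14|u-v|^2$, the kernel is defined and bounded on $B\times B$ for every open ball $B=B(u_0,1)$ of radius one, \emph{whatever its center}.

We use two standard facts on analytic sets \cite{Ch}. The common zero set of any family of holomorphic functions on $B$ is an analytic subset of $B$. If $u$ is a non-isolated point of an analytic set $W$, there is a non-constant holomorphic map from the unit disc $\D$ into $W$ which takes $0$ to $u$.

Let $\mathcal O^2(B)$ be the Bergman space of square integrable holomorphic functions on $B$. For $A\subset B$ let $\widehat A$ be the common zero set in $B$ of the functions in $\mathcal O^2(B)$ that vanish on $A$.

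\begin{lemm}\label{ext}
Let $B$ be an open ball of radius one and $A\subset B$. Let $\Psi$ map $A$ into a complex Hilbert space $H$, with
\begin{equation}\label{gram}
\ip{\Psi(v)}{\Psi(u)}=K(u,v).
\end{equation}
Then $\Psi$ extends to $\widehat A$ so that \eqref{gram} still holds, and so that for each $h\in H$ the function $u\mapsto\ip h{\Psi(u)}$ is the restriction of an element of $\mathcal O^2(B)$.
\end{lemm}

\begin{proof}
Let $e_u\in\mathcal O^2(B)$ represent evaluation at $u$. The operator
$$Qf(u)=\int_BK(u,v)f(v)\,dv$$
is bounded on $\mathcal O^2(B)$, and the reproducing property gives $\ip{Qe_v}{e_u}=K(u,v)$. Let $L$ be the closed span of $\{e_u:u\in A\}$. Its orthogonal complement consists of the functions vanishing on $A$, so $u\in\widehat A$ if and only if $e_u\in L$.

For a finite sum $f=\sum c_ie_{u_i}$ with $u_i\in A$, \eqref{gram} gives
$$\Big\|\sum c_i\Psi(u_i)\Big\|^2=\ip{Qf}f\le\|Q\|\,\|f\|^2.$$
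Hence $e_u\mapsto\Psi(u)$ defines a bounded operator $V:L\to H$ with $\ip{Vf}{Vf'}=\ip{Qf}{f'}$. Put $\Psi(u)=Ve_u$ for $u\in\widehat A$. Then \eqref{gram} holds on $\widehat A$, and $\ip h{\Psi(u)}=(V^*h)(u)$.
\end{proof}

\subsection{Integrality of the exponent}

\begin{prop}\label{integ}
Suppose $K$ is positive definite on a set $A\subset B(0,1)\subset\C^d$ which has an accumulation point in $B(0,1)$. Then $j\nu\in\Z$ for some $1\le j\le d$.
\end{prop}

\begin{proof}
\emph{Step 1: a normalized disc.} By Lemma \ref{ext}, $K$ is positive definite on the analytic set $\widehat A$, which has a non-isolated point. So there is a non-constant holomorphic map $g_0:\D\to\widehat A$. Put $y(w)=(1,g_0(w))$, and let $Y\subset\C^{d+1}$ be the span of its values. Then $\dim Y=m+1$ with $1\le m\le d$.

The Wronskian of linearly independent holomorphic functions does not vanish identically. Hence $y,y',\dots,y^{(m)}$ form a basis of $Y$ at some point $w_0$. Choose an orthonormal basis of $Y$ beginning with $y(w_0)/|y(w_0)|$. In these coordinates $y=\lambda\cdot(1,g)$ near $w_0$, where $\lambda$ and $g$ are holomorphic, $\lambda(w_0)>0$ and $g(w_0)=0$. For $z,w$ near $w_0$,
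$$
K(g_0(z),g_0(w))=\lambda(z)^\nu\,\overline{\lambda(w)^\nu}\,K(g(z),g(w)).
$$
We restrict to a small disc about $w_0$ and rescale it. This gives a holomorphic map $g:\D\to B(0,1)\subset\C^m$ such that $K(g(z),g(w))$ is positive definite on $\D$ and
\begin{equation}\label{wronsk}
g(0)=0,\qquad g'(0),\dots,g^{(m)}(0)\ \text{form a basis of }\C^m .
\end{equation}
Let $H$ be the Hilbert space of holomorphic functions on $\D$ with this reproducing kernel. Write $k_w=K(g(\cdot),g(w))\in H$.

\emph{Step 2: continuation to infinity.} Call $u_0\in\C^m$ \emph{admissible} if it is a non-isolated point of some set $A_0\subset B(u_0,1)$ carrying a map $\Psi:A_0\to H$ which satisfies \eqref{gram} and, for each $u\in A_0$,
\begin{equation}\label{link}
\Psi(u)(w)=K(g(w),u)\quad\text{for $w$ near }0 .
\end{equation}
The origin is admissible, with $A_0=g(\D)$ and $\Psi(g(w))=k_w$. We claim that for every admissible $u_0$ there is an admissible $u_1$ with
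\begin{equation}\label{step}
|u_1|^2\ge|u_0|^2+\tfrac18 .
\end{equation}

Apply Lemma \ref{ext} in $B=B(u_0,1)$ to extend $\Psi$ to $\widehat{A_0}$. Choose $\epsilon>0$ so that $|g(w)|(|u_0|+1)<1$ for $|w|<\epsilon$. For $u\in A_0$ both sides of \eqref{link} are holomorphic in $|w|<\epsilon$, so they agree on that whole disc. Now fix such a $w$. The two functions
$$
u\mapsto\overline{\Psi(u)(w)}=\ip{k_w}{\Psi(u)},\qquad u\mapsto K(u,g(w))
$$
on $\widehat{A_0}$ are restrictions of elements of $\mathcal O^2(B)$, and they agree on $A_0$. By the definition of $\widehat{A_0}$ they agree there too. Thus \eqref{link} holds on $\widehat{A_0}$. Let $W$ be the set of non-isolated points of $\widehat{A_0}$. Every $u\in W$ is admissible, by means of the set $\widehat{A_0}\cap B(u,1)$.

The set $W$ is closed in $B$ and contains $u_0$. Each of its points is the center of a non-constant holomorphic disc in $\widehat{A_0}$, and such a disc lies in $W$. Let $u_1$ maximize $|u+u_0|$ on the compact set $\{u\in W:|u-u_0|\le\frac12\}$. The Euclidean norm of a non-constant holomorphic map has no local maximum, so $|u_1-u_0|=\frac12$. Also $|u_1+u_0|\ge2|u_0|$. The parallelogram law now gives \eqref{step}.

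\emph{Step 3: the differential equation.} By \eqref{step} there are admissible points $u_i$ with $|u_i|\to\infty$. We may assume that $u_i/|u_i|\to\omega$. Put $h_i=1+\ip g{u_i}$. By \eqref{link}, the germ of $h_i^\nu$ at $0$ extends to a holomorphic function $f_i$ on the \emph{fixed} disc $\D$. The chain rule $(h^\nu)'=\nu h'h^{\nu-1}$ gives
$$
h_if_i'=\nu h_i'f_i
$$
near $0$, and hence on $\D$. Neither $f_i$ nor $h_i$ vanishes identically. Comparing the residues of $f_i'/f_i$ and $\nu h_i'/h_i$, we see that $j\nu\in\Z$ whenever $h_i$ has a zero of order $j$ in $\D$.

Finally, $h_i/|u_i|\to\ip g\omega$ uniformly on $\D$. By \eqref{wronsk} the limit has a zero at $0$ of order between $1$ and $m$. By Hurwitz's theorem $h_i$ has, for large $i$, a zero of some order $1\le j\le m\le d$.
\end{proof}

\subsection{Size and rank of positive definite sets}

We can now prove Theorem \ref{pd}.

\begin{proof}
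(1) Put $d=N-1$, and suppose that there are such sets $S$ of unbounded size. Cover the sphere by finitely many caps, each congruent to
$$\{(1,u)/\sqrt{1+|u|^2}:\ u\in\R^d,\ |u|\le\tfrac12\}.$$
In these coordinates $|x\cdot y|^\nu=K(u,v)/\sqrt{K(u,u)K(v,v)}$. We thus obtain sets $A_i\subset\{|u|\le\frac12\}\subset\C^d$ on which $K$ is positive definite, with $\#A_i\to\infty$.

On $B=B(0,1)$ we separate the terms of $K=\sum_k\binom\nu k\ip uv^k$ according to their signs:
$$
K(u,v)=\ip{\Phi_+(u)}{\Phi_+(v)}-\ip{\Phi_-(u)}{\Phi_-(v)},
$$
$$
\Phi_\pm(u)=\bigoplus_{\pm\binom\nu k>0}\Big|\binom\nu k\Big|^{1/2}u^{\otimes k}.
$$
The kernel is positive definite on a subset of $B$ if and only if $\Phi_-=T\Phi_+$ there for some linear contraction $T$. Choose contractions $T_i$ for the sets $A_i$, and pass to a subsequence converging in the weak operator topology to a contraction $T$. Let $f_{i,\alpha}$ and $f_\alpha$ be the coordinates of $\Phi_--T_i\Phi_+$ and $\Phi_--T\Phi_+$ in an orthonormal basis. By Montel's theorem $f_{i,\alpha}\to f_\alpha$ locally uniformly. The kernel $K$ is positive definite on the common zero set $W$ of the $f_\alpha$. By Proposition \ref{integ}, $W$ is discrete in $B$.

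We claim that each $u\in B$ has a neighborhood containing boundedly many points of $A_i$ for large $i$. If $u\notin W$, some $f_\alpha(u)\neq0$, and a small neighborhood contains none. If $u\in W$, the analytic Nullstellensatz gives an integer $s$ and finite sums
$$
(z_j-u_j)^s=\sum_\alpha c_{j\alpha}(z)f_\alpha(z),\qquad j=1,\dots,d,
$$
with coefficients holomorphic near $u$. The maps $(\sum_\alpha c_{j\alpha}f_{i,\alpha})_{j}$ vanish on $A_i$, and they converge uniformly near $u$ to $((z_j-u_j)^s)_j$. By Rouch\'e's theorem in several variables \cite{Ch}, they have at most $s^d$ zeros in a fixed small ball about $u$ for large $i$. This proves the claim. By compactness $\#A_i$ is bounded for large $i$, a contradiction.

(2) For irrational $\nu$ this follows from (1). Let $\nu=k/l$, and write $|x\cdot y|^\nu=\ip{\Phi(x)}{\Phi(y)}$ on $S$. If $\Phi(x_1),\dots,\Phi(x_m)$ are linearly independent, then so are the tensors $\Phi(x_i)^{\otimes2l}$. These have the same Gram matrix as the tensors $x_i^{\otimes2k}$. Hence $m\le\binom{N+2k-1}{2k}$.
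\end{proof}

\begin{rema}\label{sharp}
Suppose $j\nu\in\Z$ with $1\le j\le N-1$. The unit vectors $(\cos\theta,\sin\theta)^{\otimes j}$, $|\theta|<\pi/4$, span a space of dimension $j+1\le N$. On this infinite set the kernel is $\cos^{j\nu}(\theta-\theta')$, which is positive definite. So the condition in Theorem \ref{pd} (1) cannot be weakened.
\end{rema}

\section{Discreteness of minimizers}

From now on $N$ is again the rank of $\Cos^2$.

\subsection{Finitely supported minimizers}

\begin{theo}\label{finite}
Let $\mu$ be a minimizer of $I_p$ on $\X$, with support $S$.
\begin{enumerate}
\item If $p\notin\mathcal E$, then $\#S$ is bounded by a constant depending only on $\X$ and $p$.
\item For every $p>0$, $\mu$ is the barycenter of a probability measure carried by the minimizers whose supports are finite subsets of $S$.
\end{enumerate}
\end{theo}

\begin{proof}
By Lemma \ref{EL} the kernel $\Cos^p$ is positive definite on $S$. If $\K=\R$, we choose one unit Pl\"ucker vector for each point of $S$ and apply Theorem \ref{pd} in $\Lambda^r\R^n$ with $\nu=p$. Otherwise we apply it to $\sigma(S)\subset S^{N-1}$ with $\nu=p/2$. In view of \eqref{exc} this proves (1).

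For every $p$ the same theorem gives a map
\begin{equation}\label{feature}
\Phi:S\to\R^m,\qquad\Phi(\xi)\cdot\Phi(\eta)=\Cos(\xi,\eta)^p,
\end{equation}
with $m$ finite. It is continuous because the kernel is. Let $\mathcal P$ be the set of probability measures $\mu'$ on $S$ with $\int\Phi\,d\mu'=\int\Phi\,d\mu$. It is convex, compact and metrizable. Since $I_p(\mu')=|\int\Phi\,d\mu'|^2$, it consists of minimizers.

Suppose the support of $\mu'\in\mathcal P$ contains $m+2$ points, and take disjoint neighborhoods of them. Some non-zero linear combination $h$ of their indicator functions satisfies $\int h\,d\mu'=0$ and $\int h\Phi\,d\mu'=0$. Then $(1\pm th)\mu'\in\mathcal P$ for small $t$, so $\mu'$ is not extreme. Thus the extreme points of $\mathcal P$ are supported on at most $m+1$ points, and (2) follows from Choquet's theorem.
\end{proof}

\subsection{The exceptional exponents}

\begin{theo}\label{thin}
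If $p\notin2\Z$, then the support of every minimizer of $I_p$ lies in a real algebraic subset of $\X$ of smaller dimension. In particular every minimizer is singular.
\end{theo}

We need the following consequence of the Bernstein--Sato formula.

\begin{lemm}\label{nonconst}
Let $p>0$, $p\notin2\Z$. Let $\eta_1,\dots,\eta_q\in\X$ be distinct, and let $\Omega$ be a non-empty open set on which all the functions $\Cos(\cdot,\eta_i)$ are positive. Then no sum $\sum_ic_i\Cos(\cdot,\eta_i)^p$ is a non-zero constant on $\Omega$.
\end{lemm}

\begin{proof}
Put $F_\delta=\sum c_i\Cos(\cdot,\eta_i)^\delta$, and suppose $F_p$ is a non-zero constant on $\Omega$. We may assume all $c_i\ne0$. By Proposition \ref{BS},
\begin{equation}\label{shift}
\beta(\delta)F_{\delta-2}=\gamma(\delta)F_\delta
\quad\text{whenever $F_\delta$ is constant on }\Omega .
\end{equation}
Note that $\gamma(\delta)>0$ for $\delta>0$, and $\beta(\delta)>0$ for $\delta>1$.

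Suppose first that $\K=\R$ and $p$ is an odd integer. By \eqref{shift}, $F_p,F_{p-2},\dots,F_1$ are non-zero constants. But $\beta(1)=0$, which contradicts \eqref{shift} for $\delta=1$.

In all other cases $\beta(p-2k)\ne0$ for every $k\ge0$, since the zeros of $\beta$ are integers for $a=1$ and even integers for $a=2,4$. So all $F_{p-2k}$ are constant on $\Omega$. With $\kappa_i=\Cos(\cdot,\eta_i)^2$, the rational function of $z$
$$
\sum_{k\ge0}F_{p-2k}(\xi)z^k=\sum_{i=1}^q\frac{c_i\,\kappa_i(\xi)^{p/2}}{1-z/\kappa_i(\xi)}
$$
is therefore independent of $\xi\in\Omega$. The $\kappa_i$ are distinct non-constant real analytic functions on the connected manifold $\X$. On a dense open subset of $\Omega$ their values are distinct, and are exactly the poles of this fixed rational function. Then $\kappa_1$ takes only finitely many values on an open set, a contradiction.
\end{proof}

We now prove Theorem \ref{thin}.

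\begin{proof}
By Theorem \ref{finite} we may assume that $p/2=k/l$ is rational. Let $\Phi$ be as in \eqref{feature}. For $\xi\in S$, the tensors $\sigma(\xi)^{\otimes k}$ and $\Phi(\xi)^{\otimes l}$ have the same Gram kernel. So there is a linear isometry $T$, defined on the span $L$ of the former, with $T\sigma(\xi)^{\otimes k}=\Phi(\xi)^{\otimes l}$. Put $c=\int\Phi\,d\mu$ and
$$
\Gamma=\{(\xi,\phi)\in\X\times\R^m:\ \sigma(\xi)^{\otimes k}\in L,\ \ T\sigma(\xi)^{\otimes k}=\phi^{\otimes l},\ \ \phi\cdot c=E\}.
$$
This is a compact real algebraic set. By Lemma \ref{EL} it contains the graph of $\Phi$. The second condition determines $\phi$ up to sign, and the third fixes the sign. Hence $\Gamma$ is the graph of a continuous map $\phi$ on a compact semialgebraic set $S'\supset S$, and
$$(\phi(\xi)\cdot\phi(\eta))^l=\Cos(\xi,\eta)^{2k},\qquad \xi,\eta\in S'.$$

Suppose $S'$ contains a non-empty open set $\Omega$. After shrinking $\Omega$ we have $\phi(\xi)\cdot\phi(\eta)>0$ on $\Omega\times\Omega$, so this product equals $\Cos(\xi,\eta)^p$. Write the orthogonal projection of $c$ onto the span of $\phi(\Omega)$ as $\sum c_i\phi(\eta_i)$, with distinct $\eta_i\in\Omega$. Then $\sum c_i\Cos(\cdot,\eta_i)^p=E$ on $\Omega$, contrary to Lemma \ref{nonconst}.

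Thus $\dim S'<\dim\X$. A semialgebraic set has the same dimension as its Zariski closure \cite[Section 2.8]{BCR}, and the theorem follows.
\end{proof}

\section{Real projective spaces. The exponent $p=3$ and the sphere $S^2$}

In this section $\K=\R$ and $r=1$. We keep the notation $\mu,S,E,F,\Phi$, and represent each point of $S$ by a unit vector. We extend $F(x)=\int|x\cdot y|^pd\mu(y)$ to $\R^n$, so that $F(x)\ge E|x|^p$.

\subsection{The exponent $p=3$}

\begin{prop}
For every $n$, all minimizers of $I_3$ on $G_{n,1}(\R)$ have finite support.
\end{prop}

\begin{proof}
Otherwise we can choose an infinite set $A\subset S$ whose vectors have positive inner products. Let $Z$ be an irreducible component of its Zariski closure in $\R^n$ with $A\cap Z$ infinite.

Fix $y\in S$. Projecting $\Phi(y)$ onto the span of $\Phi(A)$, we see that $|x\cdot y|^3$ agrees on $A$ with a cubic form $P_y(x)$. The polynomial $P_y(x)^2-(x\cdot y)^6$ vanishes on $A$, hence on $Z$. By irreducibility one of its factors $P_y(x)\pm(x\cdot y)^3$ vanishes on $Z$. So for distinct $x_0,x_1\in A\cap Z$ we have $(x_0\cdot y)(x_1\cdot y)\ge0$ for all $y\in S$.

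Put $x_s=(1-s)x_0+sx_1$ and $U(s)=F(x_s)-E|x_s|^3$. This is a non-negative $C^1$ function on $\R$ which vanishes at $0$ and $1$, so $U'$ vanishes there too. On $[0,1]$ the function $F(x_s)$ is a polynomial of degree at most three. Moreover $|x_s|^3$ is a positive multiple of $(t^2+b^2)^{3/2}$, where $t=s-\frac12$ and $b>0$. Since
$$
\frac{d^4}{dt^4}(t^2+b^2)^{3/2}=9b^4(t^2+b^2)^{-5/2},
$$
we have $U^{(4)}<0$ on $(0,1)$. The remainder formula for Hermite interpolation gives $U(s)=\frac1{24}U^{(4)}(\zeta)s^2(1-s)^2<0$ for $0<s<1$, a contradiction.
\end{proof}

\subsection{The sphere $S^2$}

\begin{prop}
If $p>0$ is not an integer, then all minimizers of $I_p$ on $G_{3,1}(\R)$ have finite support.
\end{prop}

\begin{proof}
For $p<2$ we have $I_p\ge I_2\ge\frac13$, with equality for an orthonormal basis. So a minimizer has $|x\cdot y|\in\{0,1\}$ on its support, which is then finite. By Theorem \ref{finite} it remains to treat $p=k/2$ with $k\ge5$ odd. Suppose $S$ is infinite.

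As before, there is a linear isometry $T$ on the span $L$ of the tensors $x^{\otimes2k}$, $x\in S$, with $Tx^{\otimes2k}=\Phi(x)^{\otimes4}$. Extend $T$ complex linearly and the dot products complex bilinearly. Consider the projective algebraic set
$$
\Gamma=\{([x],[\phi])\in\C P^2\times\C P^{m-1}:\ x^{\otimes2k}\in L\otimes\C,\ \ [Tx^{\otimes2k}]=[\phi^{\otimes4}]\}.
$$
Its projection to $\C P^2$ is injective, and the image contains $S$. Take an irreducible component of $\Gamma$ whose image $C$ contains infinitely many points of $S$. Being injective, the projection of this component onto $C$ is birational. If $y,y'\in S$ and neither $x\cdot y$ nor $x\cdot y'$ vanishes identically on $C$, then
$$
\Big(\frac{x\cdot y}{x\cdot y'}\Big)^{2k}=\Big(\frac{\phi\cdot\Phi(y)}{\phi\cdot\Phi(y')}\Big)^4
$$
in the function field of $C$. As $k$ is odd, the divisor of $(x\cdot y)/(x\cdot y')$ on the normalization of $C$ is even.

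If $C$ were the plane or a line, this function would have a simple zero for distinct $y,y'\in S\cap C$. So $C$ is an irreducible curve of degree at least two. The set $S\cap C$ then spans $\C^3$, and the forms $x\cdot y'$, $y'\in S$, have no common zero. It follows that each line $y^\perp$, $y\in S$, cuts out an even divisor on the normalization.

Only finitely many lines through a given point can do so, because the general fiber of the projection from that point is reduced. Hence infinitely many of the lines $y^\perp$ avoid the singular points of $C$, and these are tangent to $C$ wherever they meet it. An irreducible plane curve of degree at least two has finitely many bitangents and flexes. Therefore $C$ is a smooth conic $x^TQx=0$. It has infinitely many real points, so we may take $Q$ real.

All the lines $y^\perp$, $y\in S$, are tangent to $C$, so $S$ lies on the conic $y^TQ^{-1}y=0$. The two conics share infinitely many points and thus coincide. Hence $Q^2$ is scalar. After a rotation, $S$ is contained in the circle $2^{-1/2}(1,\cos\theta,\sin\theta)$.

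On this circle $x\cdot y=\cos^2\frac{\theta-\theta'}2$. Let $s=p+\frac12$, an integer with $s\ge3$. The function $\cos^{2s}\frac\theta2$ has non-negative Fourier coefficients, so
$$
E\ge I_s(\mu)\ge4^{-s}\binom{2s}s\ge\frac1{2\sqrt s}>\frac1{s+\frac12}=\frac1{p+1}.
$$
The last number is the energy of the invariant measure on $S^2$. This contradicts the minimality of $\mu$.
\end{proof}

\end{document}
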